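\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.2cm,includefoot]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ho}{\hat\omega}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global regularity of the Vicsek-BGK equation for large data in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth solutions of the spatially inhomogeneous Vicsek-BGK equation in two and three dimensions exist for all time, for every size of the data and every Knudsen number. We prove this for BGK alignment models with an arbitrary smooth interaction kernel, including nematic alignment and body attitude coordination. The restriction on the dimension is optimal for this class: the nematic model blows up in finite time in every dimension $d\ge4$. The main step is an a priori bound for constant speed transport with a mass controlled gain term of size $(1+\rho)^{1+\alpha}$. Such a bound holds if and only if $\alpha\le1$ and $(d-1)\alpha<4$. The three-dimensional models lie at the endpoint $\alpha=1$, which is reached by singular weights on backward cones with time dependent exponents.
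\end{abstract}

\section{Introduction}

\paragraph{The Vicsek-BGK equation} governs the distribution $F(t,x,\omega)\ge0$ of self-propelled particles which run along straight lines and, at random times, choose a new direction biased towards the local flux. Positions lie in $X=\TT^d$ or $X=\R^d$, $d\ge2$, directions lie in $\Sd$, and
\begin{equation}\label{vicsek}
 \partial_tF+\gamma\,\omega\cdot\nabla_xF=\rho_FM_{J_F}-F\,,\qquad F(t=0)=F^\circ\,,
\end{equation}
with the Knudsen number $\gamma>0$ and
\[
 \rho_F=\int_\Sd F\ud\omega\,,\qquad J_F=\int_\Sd\omega F\ud\omega\,,\qquad
 M_J(\omega)=\frac{e^{\omega\cdot J}}{\int_\Sd e^{\omega'\cdot J}\ud\omega'}\,.
\]
The measure $\mathrm d\omega$ is normalized to total mass one, which only changes $F$ and $M_J$ by a constant factor. Equation \eqref{vicsek} is a kinetic version of the Vicsek model \cite{Vicsek}. A variant with normalized flux was introduced in \cite{DM}, and \eqref{vicsek} was derived from a particle system in \cite{Diez}. The flux in \eqref{vicsek} is not normalized, so alignment becomes more precise as the density grows. This feedback produces the transition to collective motion \cite{DFL,MSW}. We ask whether it also produces singularities.

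\paragraph{A class of alignment models:}
Let the orientation $A$ of a particle lie in $\Sigma=\Sd$ or $\Sigma=SO(d)$, equipped with the invariant probability measure. Its direction of motion is $\omega(A)=A$ or $\omega(A)=Ae_1$, respectively. For a kernel $k\in C^\infty(\Sigma\times\Sigma)$ consider
\begin{equation}\label{model}
 \partial_tF+\gamma\,\omega(A)\cdot\nabla_xF=\cG(F)-F\,,\qquad F(t=0)=F^\circ\,,
\end{equation}
where $\rho_F=\int_\Sigma F\ud A$ and
\[
 \cG(F)=\rho_FM[F]\,,\qquad M[F]=\frac{e^{\Psi_F}}{\int_\Sigma e^{\Psi_F}\ud A}\,,\qquad
 \Psi_F(A)=\int_\Sigma k(A,A')F(A')\ud A'\,.
\]
On the sphere, $k=\omega\cdot\omega'$ gives \eqref{vicsek}, and $k=(\omega\cdot\omega')^2$ gives a BGK model of nematic alignment (compare \cite{Ginelli}). On $SO(3)$, $k=\frac12\operatorname{Tr}(A^TA')$ gives the body attitude model of \cite{DDFM}. Apart from mass conservation, our a priori estimate uses only the following property of these models.

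\begin{proposition}[Concentration of the new direction]\label{prop:conc}
For $0\le f\in L^1(\Sigma)$, the image of the measure $M[f]\ud A$ under $A\mapsto\omega(A)$ has a density $\overline M$ with
\[
 \overline M\le C(1+\rho_f)^{(d-1)/2}\,,
\]
where $C$ depends only on $\Sigma$ and $k$.
\end{proposition}

\begin{proof}
The value $\overline M(\omega)$ is the mean of $M[f]$ over the fibre $\{A:\omega(A)=\omega\}$, and rotations map fibres to fibres, preserving their measures. Fix $\omega_0$, and let $R_s$ be the rotation by the angle $s$ in a plane containing $\omega_0$. Then $|\partial_s^2\Psi_f(R_sA)|\le C\rho_f$. Convexity of the exponential gives
\[
 \tfrac12\big(\overline M(R_s\omega_0)+\overline M(R_{-s}\omega_0)\big)\ge e^{-C\rho_fs^2/2}\,\overline M(\omega_0)\,.
\]
Integration in polar coordinates around $\omega_0$ yields $1\ge c(1+\rho_f)^{-(d-1)/2}\,\overline M(\omega_0)$.
\end{proof}

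\paragraph{Obstacles -- results -- open questions:}
The closest earlier work is that of Merino-Aceituno, Schmeiser and Winter \cite{MSW} on \eqref{vicsek} in the torus. They show that strong solutions exist as long as the density is bounded. For large $\gamma$, and mass below or slightly above the bifurcation value, they prove global existence and convergence near stable equilibria. For large data they construct global weak solutions, and leave open both their uniqueness and the possibility that strong solutions blow up. For the Fokker-Planck counterpart of \eqref{vicsek}, local well-posedness is proved in \cite{BM,BF}, and global existence near isotropic states in \cite{BF}.

Large data present three obstacles.
\begin{itemize}
\item Mass is the only conserved quantity at hand, and no decreasing entropy is known.
\item The gain term can have the size $\rho_F^{(d+1)/2}$. The $L^\infty$ theory of the Boltzmann-BGK equation \cite{PP} rests on a linear bound for the gain term and does not apply.
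\item The law of the new direction depends on $F$ without any smoothing in $x$. This differs from the kinetic chemotaxis models treated by dispersion estimates in \cite{BCGP}.
\end{itemize}

We prove that blow-up never occurs for \eqref{model} when $d=2,3$. For bounded data, the weak solutions of \cite{MSW} are therefore unique, and they are smooth if the data are. We also show that the nematic model blows up for every $d\ge4$.

Global existence follows from a general estimate under two hypotheses, control of mass and polynomial growth, for which we determine the exact range of exponents. This way of posing the problem is borrowed from reaction-diffusion systems with mass control. There, quadratic growth gives global solutions \cite{CGV,Souplet,FMT}, and Pierre and Schmitt \cite{PS} produced blow-up with nonautonomous nonlinearities. Those global existence proofs use parabolic regularity, which is absent here.

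Our proof starts from the fact that $Q=(t_0-t)^2-|x_0-x|^2$ is affine along every trajectory of unit speed. The average of $Q^{\eps-1}$ along a trajectory is thus at most $1/\eps$ times its starting value, as for a Muckenhoupt $A_1$ weight. This holds however the new directions are chosen. It allows us to bound the mass on the surface of a backward cone, which in turn limits the density at the vertex. Integration over such cones is classical for the Vlasov-Maxwell system \cite{GS}. For $d=3$ we close the estimate by letting $\eps$ decay exponentially in time, a device familiar from the losing estimates of Bahouri and Chemin \cite{BC}.

The following questions are not settled here.
\begin{itemize}
\item Our bounds grow with time. We do not prove that large solutions are bounded uniformly in time.
\item The blow-up proof uses the symmetry of the nematic kernel. It says nothing about \eqref{vicsek} for $d\ge4$.
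\item Uniqueness is not obtained for data which have only finite entropy.
\end{itemize}

Section \ref{sec:main} states the theorems. The a priori estimate occupies Sections \ref{sec:cones} and \ref{sec:apriori}, and it is applied to \eqref{model} in Section \ref{sec:global}. Sections \ref{sec:nematic} and \ref{sec:sharp} contain the blow-up results. Two geometric computations are placed in appendices.

\section{Main results}\label{sec:main}

\subsection*{Global well-posedness for large data}

Let $Y$ be the space of measurable functions on $X\times\Sigma$ with
\[
 \|F\|_Y:=\int_\Sigma\|F(\cdot,A)\|_{L^\infty(X)}\ud A<\infty\,.
\]
It contains $L^\infty(X\times\Sigma)$ and the spaces $H^m_x:=L^2(\Sigma;H^m(X))$, $m>d/2$, used in \cite{MSW}. A mild solution of \eqref{model} is a solution of
\begin{equation}\label{mild}
 F(t,x,A)=e^{-t}F^\circ(x-\gamma t\omega(A),A)+\int_0^te^{-s}\,\cG(F)(t-s,x-\gamma s\omega(A),A)\ud s\,.
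\end{equation}

\begin{theorem}[Global regularity]\label{th:global}
Let $d\in\{2,3\}$, $\gamma>0$, $k\in C^\infty(\Sigma\times\Sigma)$, $0\le F^\circ\in Y$, and $K=2+\|F^\circ\|_Y$. Then \eqref{model} has a unique global mild solution $F$ which is bounded in $Y$ on bounded time intervals. It is nonnegative and, for all $T>0$,
\[
 \|\rho_F\|_{L^\infty((0,T)\times X)}\le
 \begin{cases}(Ke^T)^C\,,&d=2\,,\\ \exp\big(Ce^{CT}\log^2K\big)\,,&d=3\,,\end{cases}
\]
where $C$ depends only on $\Sigma$ and $k$. Moreover:
\begin{enumerate}
\item[a)] If $F^\circ\in H^m_x$ for an integer $m>d/2$, then $F\in C([0,\infty);H^m_x)$. If $F^\circ\in C_b^\infty(X\times\Sigma)$, then $F\in C_b^\infty([0,T]\times X\times\Sigma)$ for all $T$.
\item[b)] If $X=\TT^d$, every nonnegative mild solution $\tilde F\in C([0,\infty);L^1(\TT^d\times\Sigma))$ satisfies
\[
 \|\tilde F(t)-F(t)\|_{L^1}\le\exp\Big(2\|k\|_\infty\int_0^t\|\rho_F(s)\|_\infty\ud s\Big)\|\tilde F(0)-F^\circ\|_{L^1}\,.
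\]
In particular, $F$ is the only such solution with datum $F^\circ$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Blow-up from dimension four on]\label{th:nematic}
Let $d\ge4$, $X=\R^d$, $\gamma=1$, $\Sigma=\Sd$, and $k=(\omega\cdot\omega')^2$. For every $\mu\in(0,1]$ there is a nonnegative $F^\circ\in C_c^\infty(\R^d\times\Sd)$ of total mass $\mu$ for which the smooth solution of \eqref{model} has a finite maximal time $T_*\le3$, and
\[
 \limsup_{t\to T_*}\|\rho_F(t)\|_\infty=\infty\,.
\]
\end{theorem}

\subsection*{A sharp a priori estimate under mass control}

\begin{theorem}[A priori bound]\label{th:apriori}
Let $d\ge2$ and
\begin{equation}\label{range}
 0<\alpha\le1\,,\qquad(d-1)\alpha<4\,.
\end{equation}
Let $\gamma,T>0$, $\lambda\ge1$, $K\ge2$. Suppose that $0\le\rho\in L^\infty((0,T)\times\R^d)$ and a measurable function $G(t,x,\omega)$ satisfy, almost everywhere,
\begin{gather*}
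 \rho(t,x)\le K+\int_0^t\int_\Sd G(t-s,x-\gamma s\omega,\omega)\ud\omega\ud s\,,\\
 \int_\Sd G\ud\omega\le\lambda(1+\rho)\,,\qquad0\le G\le\lambda(1+\rho)^{1+\alpha}\,.
\end{gather*}
Then, with $C$ depending only on $d$ and $\alpha$,
\[
 \|\rho\|_\infty\le
 \begin{cases}(Ke^{\lambda T})^C\,,&\alpha<1\,,\\ \exp\big(Ce^{C\lambda T}\log^2K\big)\,,&\alpha=1\,.\end{cases}
\]
\end{theorem}

\begin{theorem}[Optimality of the exponents]\label{th:sharp}
Let $d\ge2$, and let $\alpha>1$ or $(d-1)\alpha\ge4$. There is a $C^\infty$ function $M(t,x,\rho,\omega)$ on $\R\times\R^d\times[0,\infty)\times\Sd$ with
\[
 \int_\Sd M\ud\omega=1\,,\qquad0\le M\le C(1+\rho)^\alpha\,,
\]
and a constant datum $F^\circ>0$, such that the solution of
\begin{equation}\label{nonaut}
 \partial_tF+\omega\cdot\nabla_xF=\rho_FM(t,x,\rho_F,\omega)-F
\end{equation}
is bounded on $[0,T]$ for every $T<1$, while $\rho_F$ is unbounded on $[0,1)\times\R^d$.
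\end{theorem}

\begin{remark}
By Proposition \ref{prop:conc}, the models \eqref{model} have $\alpha=(d-1)/2$. They satisfy \eqref{range} exactly for $d\le3$, and $d=3$ is an endpoint case.
\end{remark}

\section{Estimates on backward cones}\label{sec:cones}

In this section and the next we assume the hypotheses of Theorem \ref{th:apriori}. Write $z=(t,x)$, $\ho=(1,\omega)$, and
\[
 \cT_\beta g(z):=\int_0^t\int_\Sd s^{-\beta}g(z-s\ho,\omega)\ud\omega\ud s\,.
\]
Set $u(t,x)=1+\rho(t/\lambda,\gamma x/\lambda)$, and replace $G$, $K$, $T$ by $\lambda^{-1}G(t/\lambda,\gamma x/\lambda,\omega)$, $K+1$, $\lambda T$. The hypotheses become $u\in L^\infty((0,T)\times\R^d)$ and
\begin{equation}\label{hyp}
 1\le u\le K+\cT_0G\,,\qquad\int_\Sd G\ud\omega\le u\,,\qquad0\le G\le u^{1+\alpha}\le u^2\,.
\end{equation}
We choose bounded Borel representatives for which $u\ge1$ and the bounds on $G$ hold everywhere. By Fubini's theorem, $\cT_\beta$ preserves inequalities that hold almost everywhere.

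Define
\begin{equation}\label{theta}
 \theta:=1-\frac{(d-1)\alpha}4\in(0,1)\,,\qquad b:=d-2+\theta\in(0,d-1)\,,\qquad\cC v:=\cT_{-b}v
\end{equation}
for functions $v=v(z)$. Thus $\cC v(z)$ is a weighted integral of $v$ over the surface of the backward cone with vertex $z$. The first lemma uses this quantity to pass from \eqref{hyp} to an inequality for a power of $u$.

\begin{lemma}\label{lem:holder}
Let $E\subset(0,T)\times\R^d$ be a Borel set, let $p,q_1,q_2\ge0$, and set
\begin{equation}\label{exponents}
 q=q_1+q_2\,,\qquad r=(1+\alpha)q-(1+p)q_1\,,\qquad\beta=(d-1)q_1-(1-\theta)q\,.
\end{equation}
Then
\[
 \big(\cT_0(\one_EG)\big)^{1+q}\le\big(\cC(\one_Eu^{1+p})\big)^{q_1}\,(T^\theta/\theta)^{q_2}\;\cT_\beta(u^rG)\,.
\]
In particular, the choice $p=q_2=0$ gives
\begin{equation}\label{holder0}
 \big(\cT_0(\one_EG)\big)^{1+q}\le\big(\cC(\one_Eu)\big)^q\;\cT_{bq}(u^{\alpha q}G)\,.
\end{equation}
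\end{lemma}

\begin{proof}
Fix $z$, and evaluate $u$, $G$ and $\one_E$ at $z-s\ho$. The functions
\[
 f_0=u^rs^{-\beta}\,,\qquad f_1=u^{p-\alpha}s^b\,,\qquad f_2=u^{-1-\alpha}s^{\theta-1}
\]
satisfy $f_0f_1^{q_1}f_2^{q_2}=1$. H\"older's inequality for the measure $\one_EG\ud\omega\ud s$ gives
$(\int1)^{1+q}\le(\int f_0)(\int f_1)^{q_1}(\int f_2)^{q_2}$.
Now use $Gf_1\le u^{1+p}s^b$ and $Gf_2\le s^{\theta-1}$.
\end{proof}

Next fix a vertex $z_0=(t_0,x_0)$, $0<t_0<T$, and the solid cone
\[
 \Gamma=\Gamma(z_0):=\{z:\ 0<t<t_0-|x_0-x|\}\,.
\]
For $z\in\Gamma$ with $x\ne x_0$ and $\omega\in\Sd$, write $z_0-z=(\sigma,\xi)$ and
\[
 Q:=\sigma^2-|\xi|^2\,,\qquad\ell:=\sigma-\xi\cdot\omega>0\,,\qquad s_*:=\frac Q{2\ell}\,,\qquad w:=1-\omega\cdot\frac\xi{|\xi|}\,.
\]
Since $|\omega|=1$,
\begin{equation}\label{affine}
 Q(z+s\ho)=Q(z)-2s\ell=Q(z)(1-s/s_*)\,.
\end{equation}
The left hand side is nonpositive at $s=\sigma$. Hence $s_*\le\sigma$, and the forward ray from $z$ lies in $\Gamma$ exactly for $s<s_*$. Considering the two signs of $\xi\cdot\omega$ separately, we find
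\begin{equation}\label{angle}
 2\ell\ge\sigma w\,,\qquad\text{and so}\qquad Q=2\ell s_*\ge s_*^2w\,.
\end{equation}
Backward rays remain in $\Gamma$ as long as $t>0$. Therefore, for $\psi,g\ge0$,
\begin{equation}\label{dual}
 \int_\Gamma\psi\,\cT_\beta g\ud z=\int_\Gamma\int_\Sd g(z,\omega)\int_0^{s_*}s^{-\beta}\psi(z+s\ho)\ud s\ud\omega\ud z\,.
\end{equation}
Polar coordinates give, for $\eps>0$,
\begin{equation}\label{volume}
 \int_{|\xi|<\sigma}Q^{\eps-1}\ud\xi\le C\eps^{-1}\sigma^{d-2+2\eps}\,.
\end{equation}
Finally, small negative powers of $w$ can be traded for small powers of $u$. Put $H:=G(1+u^{-1}w^{-1/4})$. Then
\begin{equation}\label{trade}
 Gw^{-\delta}\le u^{4\delta}H\quad\text{for }0\le\delta\le\tfrac14\,,\qquad\int_\Sd H\ud\omega\le Cu\,.
\end{equation}
The first inequality follows from $(u^4w)^{-\delta}\le1+(u^4w)^{-1/4}$. The second follows from \eqref{hyp} and the integrability of $w^{-1/4}$ on $\Sd$. The constants in \eqref{volume} and \eqref{trade} depend only on $d$.

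The second lemma bounds surface integrals by solid ones.

\begin{lemma}\label{lem:cross}
Let $0\le\beta<1$ and $v=v(z)\ge0$. Let $\eps=\eps(t)$ be measurable with $0<\eps\le\min\{\theta,1-\beta,1/4\}$. Then, with $C=C(d)$,
\[
 \cC\cT_\beta(vG)(z_0)\le C(1+t_0)^2\int_\Gamma v\,u^{1+4\eps}Q^{\eps-1}\ud z\,.
\]
\end{lemma}

\begin{proof}
Write the integral defining $\cC$ in Cartesian coordinates $y\in\R^d$, and extend $vG$ by zero to $t\le0$. Since $b-(d-1)=\theta-1$, the left hand side equals
\[
 c_d\int_\Sd\int_0^\infty\int_{\R^d}|y|^{\theta-1}s^{-\beta}\,(vG)(t_0-|y|-s,x_0-y-s\omega,\omega)\ud y\ud s\ud\omega\,.
\]
For fixed $\omega$, remove the null set $y\in[0,\infty)\omega$ and substitute $(\sigma,\xi)=(s+|y|,s\omega+y)$. Then $\ell=|y|-y\cdot\omega>0$ and $Q=2s\ell$. Thus $s=s_*$ and $y=\xi-s_*\omega$, so the substitution is injective, with values in $\{\sigma>|\xi|\}$. Its Jacobian is $1-\omega\cdot y/|y|=\ell/|y|$. As $|y|\le\sigma$, the integral is at most
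\[
 c_d\int_\Gamma\int_\Sd vG\,s_*^{-\beta}\sigma^\theta\ell^{-1}\ud\omega\ud z\,.
\]
By \eqref{angle},
\[
 s_*^{-\beta}\sigma^\theta\ell^{-1}=2s_*^{-\beta}\sigma^\theta\Big(\frac{s_*}Q\Big)^{1-\eps}(2\ell)^{-\eps}
 \le2s_*^{1-\beta-\eps}\sigma^{\theta-\eps}Q^{\eps-1}w^{-\eps}\le2(1+t_0)^2Q^{\eps-1}w^{-\eps}\,.
\]
The claim follows from \eqref{trade} with $\delta=\eps$.
\end{proof}

\section{The a priori bound -- proof of Theorem \ref{th:apriori}}\label{sec:apriori}

\subsection*{The endpoint $\alpha=1$}

At the endpoint, Lemma \ref{lem:cross} loses a small power of $u$, and \eqref{holder0} propagates such a power at the price of a small power of $\cC u$. We choose the exponents so that this price remains bounded.

\begin{proposition}\label{prop:critical}
Let $\alpha=1$. There are $a,C_0\ge1$, depending only on $d$, such that with
\[
 \Phi(t):=C_0e^{at}\log K\,,\qquad\eps(t):=1/\Phi(t)\,,
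\]
we have $\Phi(0)\ge40$ and, for almost every $z_0\in(0,T)\times\R^d$,
\begin{equation}\label{critical}
 \cC\big(u^{1+\eps(t_0)}\big)(z_0)\le e^{2\Phi(t_0)}\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{range} we have $d\le4$, so $\theta\ge1/4$ and $b<3$. We shall choose $a$ first, and then $C_0$ so large that in particular $\Phi(0)\ge\max\{a,40\}$. All constants $C,C_1,C_2$ in this proof depend only on $d$, and not on $a$ or $C_0$.

Assume that \eqref{critical} holds almost everywhere on $\{t_0<T_1\}$, for some $T_1\ge0$. We prove it for $t_0<\min\{T,T_1+\|u\|_\infty^{-2}\}$. Starting from $T_1=0$, finitely many repetitions then give the proposition.

By the assumption, $(\cC u(z))^q\le e^{10}$ for $t<T_1$ and $0\le q\le5\eps(t)$. Hence \eqref{hyp} and \eqref{holder0} give
\begin{equation}\label{power}
 u^{1+q}(z)\le2K^2+2e^{10}\,\cT_{bq}(u^qG)(z)\,,\qquad t<T_1\,,\quad0\le q\le5\eps(t)\,,
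\end{equation}
outside a null set which does not depend on $q$.

\medskip\noindent\emph{Step 1: the solid cone.}
Fix any vertex $z_0$ with $t_0<T$, and set
\[
 \Gamma_1=\Gamma\cap\{t<T_1\}\,,\qquad\psi(z)=e^{-\Phi(t)}Q(z)^{\eps(t)-1}\,,\qquad W=\int_{\Gamma_1}u^{1+5\eps(t)}\psi\ud z\,.
\]
From \eqref{volume} and $\Phi e^{-\Phi}\le1$ we get $\int_\Gamma\psi\ud z\le C(1+t_0)^d$. In particular $W<\infty$. Insert \eqref{power} with $q=5\eps(t)$ and change variables as in \eqref{dual}. With $\eps'=\eps(t+s)$ this gives
\begin{equation}\label{W1}
 W\le CK^2(1+t_0)^d+C\int_{\Gamma_1}\int_\Sd\int_0^{s_*}s^{-5b\eps'}u(z)^{5\eps'}G(z,\omega)\,\psi(z+s\ho)\ud s\ud\omega\ud z\,.
\end{equation}
Abbreviate $\eps=\eps(t)$, $\Phi=\Phi(t)$, $\delta=\eps-\eps'\in[0,\eps]$, and $y=a\Phi s$. Since $\Phi(t+s)-\Phi\ge y$, formulas \eqref{affine} and \eqref{angle} imply, for $0<s<s_*$,
\[
 \psi(z+s\ho)\le\psi(z)\,e^{-y}Q(z)^{-\delta}(1-s/s_*)^{\eps'-1}\le\psi(z)\,e^{-y}s^{-2\delta}w^{-\delta}(1-s/s_*)^{\eps'-1}\,.
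\]
By \eqref{trade}, the factor $w^{-\delta}$ is paid for by the decrease of the exponent of $u$:
\[
 u^{5\eps'}Gw^{-\delta}\le u^{5\eps'+4\delta}H\le u^{5\eps}H\,.
\]
Since $0\le5b\eps'+2\delta\le20\eps\le1/2$ and $(a\Phi)^{20\eps}\le\Phi^{40/\Phi}\le e^{20}$, we also have
\[
 s^{-5b\eps'-2\delta}\le1+(a\Phi)^{20\eps}y^{-20\eps}\le C(1+y^{-1/2})\,.
\]
The innermost integral in \eqref{W1} is therefore at most $Cu^{5\eps}H\psi\,I$, where
\[
 I=\int_0^{s_*}(1+y^{-1/2})\,e^{-y}(1-s/s_*)^{\eps'-1}\ud s\,.
\]
On $s<s_*/2$ the last factor is at most $2$, so this part of $I$ is at most $C/(a\Phi)$. For the other part put $y_*=a\Phi s_*$. As $\eps'\ge\eps(t+s_*)$,
\[
 \int_0^{s_*}(1-s/s_*)^{\eps'-1}\ud s\le s_*\Phi(t+s_*)=\frac{y_*}a\,e^{y_*/\Phi}\le\frac{y_*}a\,e^{y_*/4}\,.
\]
The part $s>s_*/2$ of $I$ is thus at most $Ca^{-1}(y_*+y_*^{1/2})e^{-y_*/4}$. Altogether $I\le C/a$. Using $\int H\ud\omega\le Cu$, we arrive at
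\[
 W\le CK^2(1+t_0)^d+\frac{C_1}a\,W\,.
\]
We fix $a=\max\{1,2C_1\}$ and conclude that $W\le CK^2(1+t_0)^d$.

\medskip\noindent\emph{Step 2: the surface.}
Put $\eps_0=\eps(t_0)$, so that $\eps_0\le\eps(t)$ for $t\le t_0$. Use \eqref{power} with the constant exponent $q=\eps_0$. Then apply Lemma \ref{lem:cross} with $\beta=b\eps_0$, $v=\one_{\{t<T_1\}}u^{\eps_0}$, and the function $\eps(t)$. For almost every $z_0$,
\begin{align*}
 \cC\big(\one_{\{t<T_1\}}u^{1+\eps_0}\big)(z_0)&\le CK^2(1+t_0)^d+C(1+t_0)^2e^{\Phi(t_0)}W\\
 &\le C_2K^2(1+t_0)^{d+2}e^{\Phi(t_0)}\,.
\end{align*}
Since $\Phi(t_0)\ge C_0(1+t_0)\log K$, this is at most $\frac12e^{2\Phi(t_0)}$ if $C_0=C_0(d)$ is large. If $t_0<T_1+\|u\|_\infty^{-2}$, the remaining part satisfies $\cC(\one_{\{t\ge T_1\}}u^{1+\eps_0})(z_0)\le1$. Adding the two parts proves \eqref{critical} for these $t_0$.
\end{proof}

\subsection*{A first gain of integrability}

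We return to all exponents \eqref{range} and define
\[
 D:=Ke^T\quad\text{if }\alpha<1\,,\qquad D:=\exp\big(2\Phi(T)^2\big)\quad\text{if }\alpha=1\,.
\]
In both cases $D\ge Ke^T\ge2$. A quantity is called \emph{controlled} if it is at most $D^C$, where $C$ depends only on $d$, $\alpha$, and the exponents appearing in that quantity. Theorem \ref{th:apriori} asserts that $\|u\|_\infty$ is controlled.

From now on $\eps\in(0,1/4]$ is a constant. For $p\ge0$ set
\[
 N_p:=1+\|\cC(u^{1+p})\|_\infty\,,\qquad V_{p,\eps}:=1+\sup_{z_0}\int_{\Gamma(z_0)}u^{1+p}Q^{\eps-1}\ud z\,.
\]
These numbers are finite and nondecreasing in $p$.

\begin{lemma}\label{lem:transfer}
Let $q,r\ge0$, $0\le\beta<1$, $0<\eps\le\min\{\theta,1-\beta,1/4\}$, and $B\ge1$.
\begin{enumerate}
\item[a)] If $u^{1+q}\le B\big(1+\cT_\beta(u^rG)\big)$, then $V_{q,\eps}\le D^CB\,V_{r,\eps}$ and $N_q\le D^CB\,V_{r+4\eps,\eps}$.
\item[b)] If $u^{1+q}\le B+2\,\cT_\beta(u^qG)$, then $V_{q,\eps}\le D^CB$.
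\end{enumerate}
Here $C$ depends only on $d$, $\beta$ and $\eps$.
\end{lemma}

\begin{proof}
For $\Lambda\ge1$, splitting the integral at $s_*/2$ gives
\[
 \int_0^{s_*}s^{-\beta}e^{-\Lambda s}(1-s/s_*)^{\eps-1}\ud s
 \le2\int_0^\infty s^{-\beta}e^{-\Lambda s}\ud s+\frac2\eps s_*^{1-\beta}e^{-\Lambda s_*/2}\le\frac{C_\beta}\eps\Lambda^{\beta-1}\,.
\]
With $\psi=e^{-\Lambda t}Q^{\eps-1}$, it follows from \eqref{affine}, \eqref{dual} and \eqref{hyp} that
\begin{equation}\label{linear}
 \int_\Gamma\psi\,\cT_\beta(u^rG)\ud z\le\frac{C_\beta}\eps\Lambda^{\beta-1}\int_\Gamma\psi\,u^{1+r}\ud z\,.
\end{equation}
The first claim in a) follows from \eqref{linear} with $\Lambda=1$ and \eqref{volume}. The second follows from Lemma \ref{lem:cross}. For b), use \eqref{linear} with $r=q$, choose $\Lambda$ so that the factor is at most $1/4$, and absorb the integral on the right. Removing the weight costs $e^{\Lambda T}\le D^\Lambda$.
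\end{proof}

Call $p\ge0$ \emph{admissible} if $N_p$ is controlled and $V_{p,\eps}$ is controlled for every sufficiently small $\eps$. Here the constants and the threshold for $\eps$ must be the same for all $u,G,K,T$ satisfying \eqref{hyp}. Admissibility is therefore a property of $d$, $\alpha$ and $p$ alone.

\begin{lemma}\label{lem:start}
There is an admissible $p>0$.
\end{lemma}

\begin{proof}
For $0<q\le1/(2d)$ we have $bq\le1/2$, and \eqref{hyp} and \eqref{holder0} give
\begin{equation}\label{simple}
 u^{1+q}\le2K^2+2N_0^q\,\cT_{bq}(u^{\alpha q}G)\,.
\end{equation}
We claim that $N_0$ is controlled and that, for some such $q$, $V_{q,\eps}$ is controlled for all small $\eps$.

Let $\alpha=1$ and $q=1/(2d)$. Proposition \ref{prop:critical} controls $N_0$. For $E=\{u>D\}$ it also gives
\[
 \cC(\one_Eu)(z_0)\le D^{-1/\Phi(t_0)}e^{2\Phi(t_0)}\le1\,.
\]
Outside $E$ we have $G\le D^2$, so $u\le K+TD^2+\cT_0(\one_EG)$. By \eqref{holder0},
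\[
 u^{1+q}\le2(K+TD^2)^2+2\,\cT_{bq}(u^qG)\,,
\]
and Lemma \ref{lem:transfer} b) proves the claim.

Let $\alpha<1$, $q=\min\{1/(2d),(1-\alpha)/2\}$, and $\eps\le\min\{\theta,q/4\}$. Apply both parts of Lemma \ref{lem:transfer} to $u\le K+\cT_0G$. They show that $V_{0,\eps}$ is controlled and that $N_0\le D^CV_{q,\eps}$. By \eqref{simple}, Lemma \ref{lem:transfer} a), and H\"older's inequality,
\[
 V_{q,\eps}\le D^CN_0^q\,V_{\alpha q,\eps}\le D^CN_0^q\,V_{q,\eps}^\alpha V_{0,\eps}^{1-\alpha}\le D^CV_{q,\eps}^{q+\alpha}\,.
\]
Since $q+\alpha<1$, the claim follows in this case too.

Finally, \eqref{simple} with $q/2$ in place of $q$ and Lemma \ref{lem:transfer} a) give $N_{q/2}\le D^CV_{q,\eps}$ for small $\eps$. Hence $q/2$ is admissible.
\end{proof}

\subsection*{From integrability to boundedness}

The second condition in \eqref{range} is what makes the next lemma work.

\begin{lemma}\label{lem:all}
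Every $p\ge0$ is admissible.
\end{lemma}

\begin{proof}
Let $p_*>0$ be the supremum of the admissible exponents, and suppose that it is finite. All exponents in $[0,p_*)$ are admissible. By \eqref{theta} and $4p_*\le(1+p_*)^2$,
\[
 (d-1)\frac{\alpha p_*}{1+p_*}=(1-\theta)\frac{4p_*}{1+p_*}\le(1-\theta)(1+p_*)<1+(1-\theta)p_*\,.
\]
As $\alpha\le1$, we can choose $q_1$ with
\[
 \frac{\alpha p_*}{1+p_*}<q_1<\min\Big\{p_*\,,\ \frac{1+(1-\theta)p_*}{d-1}\Big\}\,.
\]
For $p=q=p_*$ the exponents \eqref{exponents} then satisfy $r<p_*$ and $\beta<1$. Both inequalities persist for some $0\le p<p_*<q$, with $q_2=q-q_1>0$. Since $N_p$ is controlled, \eqref{hyp} and Lemma \ref{lem:holder} give
\[
 u^{1+q}\le D^C\big(1+\cT_\beta(u^rG)\big)\,.
\]
We may replace $r$ and $\beta$ by their positive parts, because $u\ge1$ and $s\le T$. For small $\eps$, the exponent $r+4\eps$ lies below a fixed admissible one. Lemma \ref{lem:transfer} a) now shows that $q$ is admissible, a contradiction.
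\end{proof}

Take $p=1+4b$. Distinguishing the cases $u^4\ge1/s$ and $u^4<1/s$, we have $G\le u^2\le s^bu^{1+p}+s^{-1/2}$ for every $s>0$. Thus
\[
 u\le K+\cT_0G\le K+N_p+2\sqrt T\,.
\]
The right hand side is controlled by Lemma \ref{lem:all}. This proves Theorem \ref{th:apriori}.

\section{Global well-posedness -- proof of Theorem \ref{th:global}}\label{sec:global}

\subsection*{Local theory in every dimension}

The map $\cG$ is Lipschitz from bounded subsets of $L^1(\Sigma)$ to $L^\infty(\Sigma)$ and preserves nonnegativity. Free transport is an isometry of $Y$, and $\|F(x,\cdot)\|_{L^1(\Sigma)}\le\|F\|_Y$ for almost every $x$. Picard iteration in \eqref{mild} therefore gives a unique local solution bounded in $Y$. It is nonnegative, and its time of existence is bounded below in terms of $\|F^\circ\|_Y$. Since $\cG(F)\le\rho_Fe^{2\|k\|_\infty\rho_F}$, the solution can be continued as long as $\rho_F$ stays bounded.

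Let $Z=H^m(X)$ or $Z=W^{m,\infty}(X)$, with $m$ an integer. We use the classical Moser inequalities \cite[Chapter 13]{Taylor}:
\[
 \|fg\|_Z\le C\big(\|f\|_\infty\|g\|_Z+\|g\|_\infty\|f\|_Z\big)\,,\qquad\|h(f)\|_Z\le C(\|f\|_\infty)\|f\|_Z\,,
\]
where $h$ is smooth with $h(0)=0$. Apply them to $\rho_F$, $\Psi_F(\cdot,A)$ and $\int(e^{\Psi_F}-1)\ud A$, noting that $|\Psi_F|\le\|k\|_\infty\rho_F$ for $F\ge0$. This gives
\[
 \sup_{A\in\Sigma}\|\cG(F)(\cdot,A)\|_Z\le C(\|\rho_F\|_\infty)\Big(\int_\Sigma\|F(\cdot,A)\|_Z^2\ud A\Big)^{1/2}\,.
\]
The bound is linear in the higher norm. If that norm is finite for $F^\circ$, Gronwall's argument bounds it for all Picard iterates, and hence for their limit. Regularity in $x$ thus persists as long as $\rho_F$ is bounded. Continuity in time with values in $H^m_x$ follows from \eqref{mild}.

If $F^\circ\in C_b^\infty$, then $\cG(F)$ has bounded derivatives of all orders in $(x,A)$, because $k$ is smooth. By \eqref{mild} the same holds for $F$, and \eqref{model} provides the time derivatives.

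\subsection*{Global existence and uniqueness}

Let $d\in\{2,3\}$, and let $T$ be smaller than the maximal time of existence. If $X=\TT^d$, extend $F$ periodically. Let $G=\rho_F\overline M$, with $\overline M(t,x,\cdot)$ given by Proposition \ref{prop:conc} for $f=F(t,x,\cdot)$. Integrating \eqref{mild} in $A$, we see that the hypotheses of Theorem \ref{th:apriori} hold with $\alpha=(d-1)/2$, with $K=2+\|F^\circ\|_Y$, and with $\lambda$ depending only on $\Sigma$ and $k$. This gives the stated bound on $\rho_F$. By the local theory, the solution is global and a) holds.

For b), note that the derivative of $\Psi\mapsto M=e^\Psi/\int e^\Psi$ in a direction $\phi$ is $M(\phi-\int M\phi)$. Its $L^1(\Sigma)$ norm is at most $2\|\phi\|_\infty$. Writing
\[
 \cG(\tilde F)-\cG(F)=(\rho_{\tilde F}-\rho_F)M[\tilde F]+\rho_F\big(M[\tilde F]-M[F]\big)\,,
\]
we obtain, pointwise in $(t,x)$,
\[
 \|\cG(\tilde F)-\cG(F)\|_{L^1(\Sigma)}\le\big(1+2\|k\|_\infty\rho_F\big)\|\tilde F-F\|_{L^1(\Sigma)}\,.
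\]
Gronwall's lemma, applied in \eqref{mild} to $e^t\|\tilde F(t)-F(t)\|_{L^1}$, proves b).

\section{Blow-up for nematic alignment -- proof of Theorem \ref{th:nematic}}\label{sec:nematic}

In this section the constants $c,C$ depend only on $d$, and $B_r$ is the ball of radius $r$ about the origin. Let $F^\circ\ge0$ be smooth and compactly supported, with mass at most one. Assume that $F^\circ(Ox,O\omega)=F^\circ(x,\omega)$ for all orthogonal matrices $O$. By the local theory, the solution is smooth as long as its density is bounded. It conserves mass and, by uniqueness, keeps the symmetry. Suppose that it exists on $[0,3]$, and write $\rho=\rho_F$. For $0<\tau\le1$ and $r>0$ define
\[
 m(\tau,r):=r^{-d}\int_\tau^{3-\tau}\int_{B_r}\rho\ud x\ud t\,,\qquad S:=\sup_{\tau,r}\ \tau^{d-1}r\,m(\tau,r)\,.
\]
We have $S<\infty$, because $\rho$ is bounded and $m(\tau,r)\le3r^{-d}$.

\begin{lemma}\label{lem:S}
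If $d\ge4$, then $S\le C$.
\end{lemma}

\begin{proof}
We select an almost maximizing scale, as in doubling arguments \cite{PQS}. The density peak at that scale forces radial alignment around it, and radial alignment creates a higher peak at a smaller scale.

Choose $\tau,r$ such that $m:=m(\tau,r)$ satisfies $\tau^{d-1}rm\ge S/2$. Then
\begin{equation}\label{pick}
 rm\ge\frac S2\,,\qquad\Big(\frac r\tau\Big)^{d-1}\le\frac6S\,,\qquad m(\tau/2,r')\le m(\tau/4,r')\le C\frac{rm}{r'}\quad\text{for all }r'>0\,.
\end{equation}
Let $R=Lr$, where $L=L(d)>2$ is fixed below. We may assume $S\ge6(8L)^{d-1}$. Then $R\le\tau/8$ and $m\ge1$.

\medskip\noindent\emph{Step 1: radial alignment.}
With $n=x/|x|$, the symmetry implies
\[
 P:=\int_\Sd\omega\otimes\omega\,F\ud\omega=\frac\rho d\Id+\kappa\Big(n\otimes n-\frac1d\Id\Big)\,,\qquad|\kappa(t,x)|\le\rho(t,x)\,.
\]
Since $\Psi_F=\omega\cdot P\omega$, the distribution $M[F]$ is proportional to $e^{\kappa(\omega\cdot n)^2}$. It is even in $\omega$, so $\partial_t\rho+\nabla\cdot J_F=0$ and $\partial_tJ_F+\nabla\cdot P=-J_F$. Consequently
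\begin{equation}\label{wave}
 (\partial_t^2+\partial_t)\rho=\nabla^2:P\,.
\end{equation}
Test \eqref{wave} with $\phi(t)\psi(x)$, chosen as follows. The smooth function $0\le\phi\le1$ equals $1$ on $[\tau,3-\tau]$, is supported in $[\tau/2,3-\tau/2]$, and satisfies $|\phi'|+|\phi''|\le C\tau^{-2}$. The function $\psi\in C^{1,1}$ is the decaying solution of $-\Delta\psi_0=r^{-d}\one_{B_r}$, multiplied by a standard radial cutoff which equals $1$ on $B_{R/2}$ and vanishes outside $B_R$. Then $0\le\psi\le C|x|^{2-d}$ and
\[
 \nabla^2\psi:P=
 \begin{cases}
 -\frac1d\,r^{-d}\rho\,,&|x|<r\,,\\
 \frac{d-1}d\,|x|^{-d}\kappa\,,&r<|x|<R/2\,,\\
 O(R^{-d}\rho)\,,&R/2<|x|<R\,.
 \end{cases}
\]
With $U=[\tau/2,3-\tau/2]\times(B_R\setminus B_r)$ we obtain
\[
 m\le(d-1)r^{-d}\int_U\kappa_+\ud z+Cm(\tau/2,R)+C\tau^{-2}\sum_{j\ge0}(2^{-j}R)^2\,m(\tau/2,2^{-j}R)\,.
\]
By \eqref{pick}, the last two terms are at most $Cm/L+C\tau^{-2}Rrm\le Cm/L$, with $C$ independent of $L$. Fix $L$ so that they are at most $m/2$. Then $\int_U\kappa_+\ud z\ge cr^dm$. Since $|U|\le Cr^d$, there is $c_1=c_1(d)>0$ such that the set $E=\{z\in U:\kappa\ge c_1m\}$ satisfies
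\begin{equation}\label{aligned}
 \int_E\rho\ud z\ge\int_E\kappa\ud z\ge cr^dm\,.
\end{equation}

\medskip\noindent\emph{Step 2: focusing.}
On $E$ we have
\begin{equation}\label{cap}
 \int_{|\omega+n|\le m^{-1/2}}M[F]\ud\omega\ge c\,.
\end{equation}
Indeed, $M[F]$ is proportional to $e^{-\kappa(1-(\omega\cdot n)^2)}$, whose integral is at most $C\kappa^{-(d-1)/2}$. This function is at least $e^{-c_1}$ on the cap $|\omega+n|\le(c_1/\kappa)^{1/2}$. That cap has radius at most $m^{-1/2}\le1$ and measure at least $c\kappa^{-(d-1)/2}$.

Put $r'=2Rm^{-1/2}$. Let $z\in E$, $|\omega+n|\le m^{-1/2}$, and $|x|<s<|x|+r'/2$. Then $|x+s\omega|<r'$ and $s\le2R\le\tau/4$. Therefore \eqref{mild}, \eqref{cap} and \eqref{aligned} imply
\[
 m(\tau/4,r')\ge c(r')^{1-d}\int_E\rho\ud z\ge c(r')^{1-d}r^dm\,.
\]
Comparison with \eqref{pick} gives $r(r/r')^{d-2}\le C$, that is, $rm^{(d-2)/2}\le C$. As $d\ge4$ and $m\ge1$, we conclude that $S\le2rm\le C$.
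\end{proof}

Now take a smooth symmetric datum of mass $\mu$ supported in $\{1\le|x|\le3/2,\ |\omega+n|\le\delta\}$, where $0<\delta<1$. For $(x,\omega)$ in this set, $x+t\omega\in B_{2\delta}$ whenever $|x|<t<|x|+\delta/2$. These times lie in $[1,2]$. The first term of \eqref{mild} alone therefore gives
\[
 S\ge2\delta\,m(1,2\delta)\ge c\mu\,\delta^{2-d}\,.
\]
For small $\delta$ this contradicts Lemma \ref{lem:S}. Hence $T_*\le3$, and the density is unbounded by the continuation criterion. This proves Theorem \ref{th:nematic}.

\section{Optimality of the exponents -- proof of Theorem \ref{th:sharp}}\label{sec:sharp}

We use a sequence of regions in space-time, each of which aims its particles at the next one. Let $\tau_n$, $n\ge n_0$, be positive and decreasing with $\sum\tau_n<1/2$, and put $t_n=1-2\sum_{j\ge n}\tau_j$. Thus $t_{n+1}=t_n+2\tau_n$. A \emph{cascade} consists of nonempty compact sets $\Omega_n\subset[t_n,t_n+\tau_n]\times\R^d$ and positive numbers $\mu_n,\nu_n,\rho_n$, with $\rho_n\to\infty$, such that:
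\begin{enumerate}
\item[(i)] For $z\in\Omega_n$, the set of $\omega$ with $z+s\ho\in\Omega_{n+1}$ for some $s\ge0$ has measure at most $\mu_n$.
\item[(ii)] For $z'\in\Omega_{n+1}$, the set of $(s,\omega)$ with $z'-s\ho\in\Omega_n$ has measure at least $\nu_n$.
\item[(iii)] $\mu_n^{-1}\le C\rho_n^\alpha$ with $C$ independent of $n$, and $2e\,\mu_n\rho_{n+1}\le\nu_n\rho_n$.
\end{enumerate}
Cascades are constructed in Appendix A for $(d-1)\alpha\ge4$, and in Appendix B for $\alpha>1$.

Let $E_n$ be the compact set of pairs $(z,\omega)$ described in (i). There is a smooth function $0\le\phi_n\le1$, compactly supported in $\{t_n-\tau_n/4<t<t_n+5\tau_n/4\}$, with
\[
 \phi_n=1\quad\text{on }E_n\,,\qquad\int_\Sd\phi_n(z,\omega)\ud\omega\le2\mu_n\quad\text{for all }z\,.
\]
To see this, take smooth cutoffs $\phi$ decreasing to $\one_{E_n}$. The compact sets $\{z:\int\phi\ud\omega\ge2\mu_n\}$ decrease, and their intersection is empty by (i). So one of them is empty.

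Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. Define
\[
 M(z,\rho,\omega)=1+\sum_{n\ge n_0}\frac{\chi(\rho/\rho_n)}{2\mu_n}\Big(\phi_n(z,\omega)-\int_\Sd\phi_n(z,\omega')\ud\omega'\Big)\,.
\]
Only finitely many terms are nonzero when $\rho$ is bounded, so $M$ is smooth. At each $z$ at most one term is nonzero. It follows that $\int M\ud\omega=1$ and, for every $n$,
\[
 \frac{\chi(\rho/\rho_n)\,\phi_n}{2\mu_n}\le M\le C(1+\rho)^\alpha\,,
\]
where the upper bound uses (iii).

For $t\le T<1$ only finitely many terms occur, so $\rho M$ is globally Lipschitz in $\rho$. Hence \eqref{nonaut} with $F^\circ=e\rho_{n_0}$ has a unique continuous nonnegative solution on $[0,1)$ which is bounded on each $[0,T]$. Duhamel's formula gives $\rho_F\ge\rho_{n_0}$ everywhere. If $\rho_F\ge\rho_n$ on $\Omega_n$, the same formula, together with (ii) and (iii), gives
\[
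 \rho_F\ge\frac{\nu_n\rho_n}{2e\,\mu_n}\ge\rho_{n+1}\qquad\text{on }\Omega_{n+1}\,.
\]
By induction $\rho_F$ is unbounded, which proves Theorem \ref{th:sharp}.

\section*{Appendix A: Focusing at a point}

Let $(d-1)\alpha\ge4$. For a parameter $0<\eta\le1/8$, set $n_0=0$, $\tau_0=1/4$, and
\[
 \tau_{n+1}=\eta\,\tau_n^{(d+1)/(d-1)}\,,\qquad\rho_n=\tau_n^{-(d-1)/2}\,,\qquad
 \Omega_n=[t_n,t_n+\tau_n]\times\{\tau_n\le|x|\le2\tau_n\}\,.
\]
Then $\tau_{n+1}\le\tau_n/8$ and $\sum\tau_n<1/2$.

A ray in (i) must meet the ball $\{|x|\le2\tau_{n+1}\}$ after starting from $|x|\ge\tau_n$. So we can take
\[
 \mu_n=C_d(\tau_{n+1}/\tau_n)^{d-1}=C_d\,\eta^{d-1}\tau_n^2\,.
\]
If $z'\in\Omega_{n+1}$, then $z'-s\ho\in\Omega_n$ for every $\omega$ and every $s\in[5\tau_n/4,7\tau_n/4]$. This gives (ii) with $\nu_n=\tau_n/2$. Finally,
\[
 \mu_n^{-1}=C_d^{-1}\eta^{1-d}\rho_n^{4/(d-1)}\le C\rho_n^\alpha\,,\qquad
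 \frac{\nu_n\rho_n}{\mu_n\rho_{n+1}}=\frac{\eta^{-(d-1)/2}}{2C_d}\,,
\]
so (iii) holds for small $\eta$.

\section*{Appendix B: Focusing along a trajectory}

Let $\alpha>1$. Write $x=(x_1,y)$, $\omega=(\omega_1,\omega_\perp)$, $h=x_1-t$, and $w=1-\omega_1$. Along a ray, $h$ decreases at the rate $w$, and $|\omega_\perp|^2=w(2-w)$. For $n\ge n_0$, with $n_0$ large, set
\[
 \tau_n=2^{-n}\,,\qquad v_n=2^{-n^3}\,,\qquad\rho_n=2^{-n^2}v_n^{1-d}\,,
\]
\[
 \Omega_n=\big\{t_n\le t\le t_n+\tau_n\,,\ \ \tau_nv_n^2\le h\le5\tau_nv_n^2\,,\ \ |y|\le5\tau_nv_n\big\}\,.
\]

For (i), let $z\in\Omega_n$ and $z'=z+s\ho\in\Omega_{n+1}$. Then $s\ge\tau_n$ and $sw=h-h'\in[\tau_nv_n^2/2,5\tau_nv_n^2]$, so $0<w\le5v_n^2$. The stereographic coordinate $\zeta=\omega_\perp/w=(y'-y)/(h-h')$ satisfies
\[
 \Big|\zeta+\frac yh\Big|=\Big|\frac{y'}{h-h'}-\frac{yh'}{h(h-h')}\Big|\le C\frac{v_{n+1}}{v_n^2}\,.
\]
Since $\mathrm d\omega=c_d\,w^{d-1}\ud\zeta$, property (i) holds with $\mu_n=Cv_{n+1}^{d-1}$.

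For (ii), let $z'\in\Omega_{n+1}$. Take $\omega$ with $v_n^2\le w\le2v_n^2$, and $s$ with $t'-s\in[t_n+\tau_n/2,t_n+\tau_n]$. Then $\tau_n\le s\le2\tau_n$ and $|\omega_\perp|\le2v_n$. Moreover $0\le h'\le\tau_nv_n^2$ and $|y'|\le\tau_nv_n$. The point $z'-s\ho$ has $h=h'+sw$ and $y=y'-s\omega_\perp$, so it lies in $\Omega_n$. This gives $\nu_n=c\,\tau_nv_n^{d-1}$.

Finally,
\[
 \frac{\nu_n\rho_n}{\mu_n\rho_{n+1}}=c\,2^n\,,\qquad
 \log_2\big(\mu_n^{-1}\rho_n^{-\alpha}\big)=-(\alpha-1)(d-1)n^3+O(n^2)\,,
\]
so (iii) holds when $n_0$ is large.

\end{document}
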